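\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Primes}{\mathbb{P}}
\newcommand{\mfA}{\mathfrak{A}}
\newcommand{\mfB}{\mathfrak{B}}
\newcommand{\LC}{\mathrm{C}}
\newcommand{\LA}{\mathrm{LA}}
\newcommand{\IM}[2]{\equiv^{\mathrm{IM}}_{#1,#2}}
\newcommand{\CFI}[3]{\mathsf{CFI}[#1;#2;#3]}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Explicit Invertible Maps for CFI-Structures]
{Explicit Invertible Maps for\\ Cai-F\"urer-Immerman Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The invertible-map equivalences $\IM{k}{Q}$ approximate isomorphism by
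applying linear algebra, in the characteristics from a set $Q$ of primes,
to colourings of $k$-tuples. Dawar, Gr\"adel and Pakusa proved that
CFI-structures over $\F_p$ withstand linear algebra in every characteristic
other than $p$, even when $k$ is linear in their size. Thus, if $Q$ omits a
prime, no $\IM{k}{Q}$ is isomorphism, and fixed-point logic with
$Q$-linear-algebraic operators does not capture PTIME.

Their proof obtains a similarity transformation indirectly, through the
definability of semisimple modules in counting logic. We give the
transformation by a one-line formula, and verify it by a short calculation
with commuting idempotents. This yields a self-contained proof of the
theorem, for all fields in question and with the linear bound. An appendix
extends the method to the later theorem of Dawar, Gr\"adel and Lichter on
the set of all primes.
\end{abstract}

\maketitle

\section{Introduction}

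A standard way to approximate graph isomorphism is to colour the $k$-tuples
of vertices and to refine the colouring until it is stable. In the
Weisfeiler-Leman method the refinement is done by counting, and Cai,
F\"urer and Immerman~\cite{CFI} showed that $k$ must then grow linearly with
the size of the graphs if all non-isomorphic pairs are to be separated.
Their examples encode linear equations over $\F_2$, which suggests
replacing counting by linear algebra. The \emph{invertible-map
equivalences} $\IM{k}{Q}$ of Dawar and Holm~\cite{DH} do this. They separate
two tuples when certain families of matrices attached to them are not
simultaneously similar in some characteristic from the set $Q$ of primes.

These equivalences also bear on the search for a logic for PTIME. They were
designed for the study of rank logic~\cite{DGHL}, and Dawar, Gr\"adel and
Pakusa~\cite{DGP} related them to an infinitary logic $\LA^\omega(Q)$ with
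all linear-algebraic operators in the characteristics from $Q$. The main
theorem of that paper~\cite[Theorem~8.1]{DGP} concerns two CFI-structures
over $\F_p$ on the same $n$-vertex expander. It says that the matrices
describing their counting types of $2\ell$-tuples, with $\ell$ linear in
$n$, are simultaneously similar over every field of characteristic other
than $p$. The conclusions drawn from it are that, if $Q$ omits a prime, then
no $\IM{k}{Q}$ is isomorphism and $\LA^\omega(Q)$ misses a polynomial-time
property.

Holm~\cite{Holm} had constructed a similarity transformation for $\ell=1$.
Dawar, Gr\"adel and Pakusa report that they were unable to extend this
construction to larger $\ell$. They show instead that the \emph{existence}
of a transformation is expressible in counting logic. That argument uses the
homogeneity of CFI-structures and the definability of solution spaces of
linear systems, both from~\cite{GGPP}, a reduction of similarity to a
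problem on modules~\cite{CIK}, and a definable decomposition of semisimple
modules. Later, Dawar and Vagnozzi~\cite{DV} showed that in characteristic
zero the invertible-map hierarchy is equivalent to the Weisfeiler-Leman
hierarchy. Lichter~\cite{Lichter} treated characteristic $2$ for
CFI-structures over the rings $\Z_{2^i}$, and Dawar, Gr\"adel and
Lichter~\cite{DGL} deduced a lower bound for the set of all primes. For the
odd characteristics they rerun the proof from~\cite{DGP}, and we know of no
other proof of the full theorem.

In this paper we construct the transformation explicitly, for all $\ell$.
The idea is the following. The $\ell$-tuples fall into blocks, according to
the edges of the base graph over which they lie. On any two blocks, a local
isomorphism between the structures is a suitable transformation. The
difficulty is that the local isomorphisms for different pairs of blocks do
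not fit together. However, once we prescribe them on a third block $t$, they
are unique up to automorphisms that fix $t$ pointwise. On the vectors
invariant under these automorphisms they therefore do fit together. As $t$
varies, these subspaces span the whole space, and averaging provides
commuting projections onto them. So we can split the space into pieces and
use one $t$ on each piece. This gives formula~\eqref{eq:S} in
Section~\ref{sec:similarity}.

None of the machinery listed above is needed, and we do not assume the lower
bound for counting logic. The only outside fact behind the lower bound is
the existence of expanders. The construction also accommodates parameters,
so that the statements on $\IM{k}{Q}$ and $\LA^\omega(Q)$ follow by direct
inductions. The proof is complete with Section~\ref{sec:main}. As a
supplement, Appendix~\ref{sec:all} derives the result for all primes from
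the same set-up.

Several ingredients are known. Section~\ref{sec:cfi} is the usual argument
of hiding the twist in a large component~\cite{CFI}, in the bijective form
of~\cite{Hella}. Averaging over automorphisms in coprime characteristic is
the device behind Maschke's theorem, and was applied to CFI-structures by
Gr\"adel and Pakusa~\cite{GP}. Averages of local solutions, with powers of
$p$ as denominators, were used by Berkholz and Grohe~\cite{BG}.
Block-diagonal transformations occur in~\cite{DH,DGP}, and transformations
assembled from shifts in~\cite{Holm,Lichter}. Our contribution is the gluing
of the local isomorphisms by a partition of unity.

\section{Preliminaries}

Structures are finite and relational, and $\Primes$ is the set of primes.
We identify a binary relation with its $0$-$1$ matrix. Two families $(M_c)$
and $(N_c)$ of square matrices are \emph{simultaneously similar} over a field
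$\F$ if one invertible matrix $S$ over $\F$ satisfies $SM_c=N_cS$ for
all~$c$.

The logic $\LC^k$ is first-order logic with $k$ variables and the counting
quantifiers $\exists^{\ge d}$. The \emph{$\LC^k$-type} of a tuple is the set
of $\LC^k$-formulas that it satisfies. In a structure with universe $A$, the
$2\ell$-tuples of a given type form an $A^\ell\times A^\ell$-matrix.

\begin{defi}[{\cite[Definition~7.4]{DGP}}]
Let $k\ge3\ell$. Two structures are \emph{$(\F;\ell;\LC^k)$-isomorphic} if
they satisfy the same $\LC^k$-sentences and their two families of matrices,
indexed by the $\LC^k$-types of $2\ell$-tuples, are simultaneously similar
over $\F$.
\end{defi}

A graph on $n$ vertices has \emph{expansion at least $h$} if every set $W$ of
at most $n/2$ vertices is joined to its complement by at least $h|W|$ edges.
There is a constant $h>0$ such that $3$-regular graphs with $n$ vertices and
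expansion at least $h$ exist for all large even~$n$~\cite{Bollobas}.

\section{Invertible-Map Equivalences and Linear-Algebraic Logic}

\subsection{The Equivalences}
Let $k\ge2$ and $Q\subseteq\Primes$. Given structures $\mfA$ and $\mfB$,
colour the $k$-tuples of both by their atomic types, and refine as follows.
For a tuple $\bar a$, a list $\iota$ of $2\ell\le k$ distinct positions and a
colour $c$, let $M^{\bar a,\iota}_c$ be the set of pairs $(u,v)$ of
$\ell$-tuples such that writing $uv$ into the positions $\iota$ of $\bar a$
gives a tuple of colour~$c$. Two tuples $\bar a,\bar b$ of equal colour keep
a common colour in the next round if, and only if,
$(M^{\bar a,\iota}_c)_c$ and $(M^{\bar b,\iota}_c)_c$ are simultaneously
similar over $\F_p$, for all $\iota$ and all $p\in Q$. We write
$\mfA\IM{k}{Q}\mfB$ if each colour of the stable colouring occurs equally
often in the two structures.

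\subsection{The Logic}
A \emph{linear-algebraic operator} over $\F$ is a function $f$ from tuples of
square matrices over $\F$, with a common finite index set, to the natural
numbers, which is invariant under simultaneous similarity. It gives rise to
formulas
\[
  \mathcal Q^{d,\ell}_f\,\bar x\bar y\,(\phi_1,\dots,\phi_s),
\]
which bind the $2\ell$ distinct variables in the $\ell$-tuples $\bar x$ and
$\bar y$. Once the other variables have values, each $\phi_c$ defines an
$A^\ell\times A^\ell$-matrix $M_c$, and the formula asserts that
$f(M_1,\dots,M_s)\ge d$.

The logic $\LA^k(Q)$ has $k$ variables. It is built from atomic formulas by
negation, infinitary conjunction and disjunction, counting quantifiers, and
the quantifiers $\mathcal Q_f^{d,\ell}$ for fields with characteristic in
$Q$. Its union over all $k$ is $\LA^\omega(Q)$. Quantifiers over general
interpretations, with a domain formula and a congruence, are covered by
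Remark~\ref{rem:quotients}.

\section{CFI-Structures and Local Isomorphisms}\label{sec:cfi}

\subsection{The Construction}
We use the structures of~\cite{DGP}, but allow any modulus $m\ge2$ in place
of a prime. Let $G=(V,E)$ be a simple, connected, $3$-regular graph with a
linear order on $V$. The set $E$ contains both orientations $e,e^{-1}$ of
each edge and is ordered lexicographically. For a \emph{load}
$\lambda\colon V\to\Z_m$, the structure $\CFI{G}{m}{\lambda}$ has universe
$A=E\times\Z_m$ and four relations:
\begin{itemize}
\item the preorder with $(e,x)\preceq(e',y)$ whenever $e\le e'$;
\item the relation $C$ of all pairs $((e,x),(e,x+1))$;
\item the relation $I$ of all pairs $((e,x),(e^{-1},-x))$;
\item the relation $R^\lambda$ of all triples
  $((e_1,x_1),(e_2,x_2),(e_3,x_3))$ where $e_1<e_2<e_3$ are the edges
  leaving some vertex $v$, and $x_1+x_2+x_3=\lambda(v)$.
\end{itemize}

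A \emph{shift} is a map $\pi\colon E\to\Z_m$ with $\pi(e^{-1})=-\pi(e)$. The
shifts form an Abelian group, which acts on $A$ by $(e,x)\mapsto(e,x+\pi(e))$
and on tuples entry by entry. Let $\partial\pi(v)$ be the sum of $\pi$ over
the edges leaving $v$. Then $\sum_v\partial\pi(v)=0$. A shift $\pi$ preserves
$\preceq$, $C$ and $I$, and maps $R^\lambda$ to $R^{\lambda+\partial\pi}$. In
particular, the group
\[
  \Gamma=\{\gamma : \gamma \text{ is a shift with } \partial\gamma=0\}
\]
acts by automorphisms, whatever the load.

\begin{lem}\label{lem:flow}
Let $H$ be a connected subgraph of $G$. If $\mu\colon V\to\Z_m$ vanishes
outside $H$ and has sum $0$, then $\mu=\partial\eta$ for a shift $\eta$ that
vanishes on all edges not in $H$.
\end{lem}
\begin{proof}
Fix a vertex $w$ of $H$. For each other vertex $v$ of $H$, take a path in $H$
from $v$ to $w$, and put $\mu(v)$ on its edges and $-\mu(v)$ on their
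reverses. Let $\eta$ be the sum of these shifts.
\end{proof}

\begin{lem}\label{lem:iso}
$\CFI{G}{m}{\lambda}\cong\CFI{G}{m}{\sigma}$ if, and only if,
$\sum\lambda=\sum\sigma$.
\end{lem}
\begin{proof}
An isomorphism preserves each fibre $\{e\}\times\Z_m$ because of $\preceq$,
translates it because of $C$, and is then a shift because of $I$. So the
structures are isomorphic exactly if $\sigma-\lambda$ has the form
$\partial\pi$. Now apply Lemma~\ref{lem:flow} with $H=G$.
\end{proof}

\subsection{Local Isomorphisms over Expander Graphs}\label{sec:local}
From now on $G$ has $n$ vertices and expansion at least $h$, we fix a natural
number $K<hn/2$, and
\[
  \mfA=\CFI{G}{m}{\lambda},\qquad \mfB=\CFI{G}{m}{\sigma}.
\]
For $X\subseteq E$ with $|X|\le K$, let $G-X$ arise by deleting the edges in
$X$ and their reverses. This graph has a component $H(X)$ with more than
$n/2$ vertices. Otherwise, summing the expansion bound over its components
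would give $hn\le2|X|$. The \emph{local isomorphisms} at $X$ are the shifts in
\[
  L(X)=\{\pi : \lambda(v)+\partial\pi(v)=\sigma(v)
         \text{ for all } v \text{ outside } H(X)\}.
\]
Clearly $L(X)+\Gamma=L(X)$.

\begin{lem}\label{lem:local}
Let $X\subseteq Y\subseteq E$ and $|Y|\le K$.
\begin{enumerate}
\item[(a)] $\emptyset\ne L(Y)\subseteq L(X)$.
\item[(b)] For $\pi,\rho\in L(X)$ there is $\gamma\in\Gamma$ with
  $\pi=\rho+\gamma$ on $X$.
\item[(c)] Every $\pi\in L(X)$ agrees on $X$ with some member of $L(Y)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The graph $H(Y)$ is connected in $G-X$ and has more than $n/2$ vertices,
so it lies in $H(X)$. This gives the inclusion. To find a member of $L(Y)$,
change $\sigma-\lambda$ at one vertex of $H(Y)$ so that its sum becomes $0$,
and apply Lemma~\ref{lem:flow} to $G$.

(b) The function $\partial(\pi-\rho)$ vanishes outside $H(X)$ and has sum
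$0$. By Lemma~\ref{lem:flow} it equals $\partial\eta$ for some $\eta$ that
vanishes on $X$. Take $\gamma=\pi-\rho-\eta$.

(c) Take any $\rho\in L(Y)\subseteq L(X)$ and add the element $\gamma$ given
by~(b).
\end{proof}

Let $\bar a,\bar b\in A^r$ with $r\le K$, and let $X$ be the set of edges
occurring in $\bar a$. We write $\bar a\sim\bar b$ if $\bar b=\pi\bar a$ for
some $\pi\in L(X)$. The left tuple is always read in $\mfA$ and the right one
in $\mfB$. By Lemma~\ref{lem:local}(a), the empty tuples are related, and
$\sim$ is preserved when positions are permuted or deleted. For $i\in E^s$,
the \emph{block} $i$ consists of the tuples in $A^s$ whose sequence of edges
is $i$. Every shift permutes every block.

\begin{lem}\label{lem:sim}
Let $\bar a\sim\bar b$ have length $r$.
\begin{enumerate}
\item[(a)] The tuples $\bar a$ and $\bar b$ have the same atomic type.
\item[(b)] If $r+s\le K$, there is a permutation $g$ of $A^s$ with
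  $\bar au\sim\bar b\,g(u)$ for all $u\in A^s$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\pi\in L(X)$ witness $\bar a\sim\bar b$. For~(a), only the ternary
relation needs attention. If $X$ contains the three edges leaving $v$, then
$v$ is isolated in $G-X$. So $v$ is outside $H(X)$, and
$\lambda(v)+\partial\pi(v)=\sigma(v)$, as required. For~(b), let $X_i$
consist of $X$ and the entries of $i\in E^s$. Let $g$ act on block $i$ as a
member of $L(X_i)$ that agrees with $\pi$ on $X$.
\end{proof}

\section{Simultaneous Similarity in Coprime Characteristic}
\label{sec:similarity}

Fix a field $\F$, tuples $\bar a\sim\bar b$ of length $r\ge0$, and $\ell\ge1$
with $r+3\ell\le K$. We call a pair $(M,N)$ of
$A^\ell\times A^\ell$-matrices over $\F$ \emph{matched} if
\[
  M(u,v)=N(u',v')\quad\text{whenever}\quad \bar auv\sim\bar bu'v'.
\]

\begin{thm}\label{thm:S}
If $m\neq0$ in $\F$, then there is an invertible matrix $S$ over $\F$ such
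that $SM=NS$ for all matched pairs $(M,N)$.
\end{thm}

\subsection{Block Matrices}
The letters $i,j,t$ range over $E^\ell$, ordered in any way. Let $X$ be the
set of edges in $\bar a$, let $X_i$ consist of $X$ and the entries of $i$, and
put
\[
  \Gamma_i=\{\gamma\in\Gamma:\gamma=0\text{ on }X_i\},\qquad
  L_{ij}=\{\rho\in L(X_i\cup X_j):\rho\bar a=\bar b\}.
\]
Let $D_i$ be the diagonal matrix that projects onto block $i$. For a shift
$\rho$, let $T_\rho$ be the permutation matrix sending the basis vector $u$
to the basis vector $\rho u$. Since shifts commute and preserve blocks, these
matrices generate a \emph{commutative} algebra $\mathcal C$. Note that
$D_iT_\rho$ depends only on the values of $\rho$ on $X_i$.

\begin{lem}\label{lem:criterion}
Let $S\in\mathcal C$. Suppose that for all $i,j$ there is a matrix $Z$ in the
span of $\{T_\rho:\rho\in L_{ij}\}$ with $D_iS=D_iZ$ and $D_jS=D_jZ$. Then
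$SM=NS$ for all matched pairs $(M,N)$.
\end{lem}
\begin{proof}
If $\rho\in L_{ij}$, then $M(u,v)=N(\rho u,\rho v)$ for all $u$ in block $i$
and $v$ in block $j$. That is, $T_\rho(D_iMD_j)=(D_iND_j)T_\rho$. By linearity,
\[
  D_i(SM)D_j=Z(D_iMD_j)=(D_iND_j)Z=D_i(NS)D_j .
\]
Now sum over $i$ and $j$.
\end{proof}

\subsection{The Transformation}
\begin{proof}[Proof of Theorem~\ref{thm:S}]
The order of $\Gamma_t$ divides a power of $m$, so we may define
\[
  P_t=\frac1{|\Gamma_t|}\sum_{\gamma\in\Gamma_t}T_\gamma,
  \qquad
  U_t=P_t\prod_{j<t}(1-P_j).
\]
We have $P_tT_\gamma=P_t$ for $\gamma\in\Gamma_t$, and hence $P_t^2=P_t$. By
Lemma~\ref{lem:local}(c), we can choose $\pi_t\in L(X_t)$ with
$\pi_t\bar a=\bar b$, and then $\pi_{ti}\in L(X_t\cup X_i)$ agreeing with
$\pi_t$ on $X_t$. Set
\begin{equation}\label{eq:S}
  S=\sum_{t,i}U_t\,D_i\,T_{\pi_{ti}} .
\end{equation}

\emph{The matrix $S$ is invertible.} The $U_t$ are idempotent. For $j<t$ we
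have $U_jU_t=0$, since this product contains the factor $P_j(1-P_j)$. By
telescoping,
\[
  1-\sum_tU_t=\prod_t(1-P_t).
\]
The group $\Gamma_i$ fixes block $i$ pointwise, so $D_i(1-P_i)=0$. Thus every
$D_i$ annihilates the right-hand side, which is therefore $0$. It follows
that the matrices $U_tD_i$ are idempotents with sum $1$ and pairwise products
$0$. Hence $\sum_{t,i}U_tD_iT_{-\pi_{ti}}$ is the inverse of $S$.

\emph{The matrix $S$ satisfies the hypothesis of Lemma~\ref{lem:criterion}.}
Fix $i$ and $j$. As $r+3\ell\le K$, we can choose for every $t$ some
$\rho_t\in L(X_t\cup X_i\cup X_j)$ that agrees with $\pi_t$ on $X_t$. Put
\[
  Z=\sum_tU_tT_{\rho_t}.
\]
Each $U_t$ is a linear combination of matrices $T_\gamma$ where
$\gamma\in\Gamma$ vanishes on $X$, and $\rho_t+\gamma\in L_{ij}$ for such
$\gamma$. So $Z$ lies in the required span.

Both $\pi_{ti}$ and $\rho_t$ belong to $L(X_t\cup X_i)$. By
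Lemma~\ref{lem:local}(b), there is $\gamma\in\Gamma$ with
$\pi_{ti}=\rho_t+\gamma$ on $X_t\cup X_i$. Since $\pi_{ti}$ and $\rho_t$
agree on $X_t$, we have $\gamma\in\Gamma_t$, and so $U_tT_\gamma=U_t$.
Therefore
\[
  U_tD_iT_{\pi_{ti}}=U_tD_iT_\gamma T_{\rho_t}=D_iU_tT_{\rho_t}.
\]
Summing over $t$ gives $D_iS=D_iZ$. The same argument with $j$ in place of
$i$ gives $D_jS=D_jZ$.
\end{proof}

Formula~\eqref{eq:S} does not depend on the field. It defines one matrix over
$\Z[1/m]$, and this matrix is orthogonal, because the $U_t$ and $D_i$ are
symmetric.

\section{Main Results}\label{sec:main}

\begin{thm}\label{thm:main}
Let $G$ be an ordered $3$-regular graph with $n$ vertices and expansion at
least $h$, and let $2\le k<hn/3$. Let $\mfA=\CFI{G}{m}{\lambda}$ and
$\mfB=\CFI{G}{m}{\sigma}$ for arbitrary loads, and let $Q$ be a set of primes
that do not divide $m$. Then:
\begin{enumerate}
\item $\mfA$ and $\mfB$ satisfy the same sentences of $\LA^k(Q)$;
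\item $\mfA$ and $\mfB$ are $(\F;\ell;\LC^k)$-isomorphic for
  $1\le\ell\le k/3$ and every field $\F$ in which $m\ne0$;
\item $\mfA\IM{k}{Q}\mfB$.
\end{enumerate}
\end{thm}

For $m=p$, $\ell=\lfloor hn/10\rfloor$ and $k=3\ell$, part~(2) is the main
theorem of Dawar, Gr\"adel and Pakusa~\cite[Theorem~8.1]{DGP}, with the
constant $\epsilon=h/10$ for all primes $p$ and all fields of characteristic
other than $p$.

\begin{proof}
Take $K=\lfloor3k/2\rfloor<hn/2$. Then $r+2\ell\le k$ implies $r+3\ell\le K$.

(1) We show by induction on $\phi\in\LA^k(Q)$ that, for all assignments
$\bar a\sim\bar b$ to at most $k$ variables, including the free ones,
\begin{equation}\label{eq:ind}
  \mfA\models\phi[\bar a]\iff\mfB\models\phi[\bar b].
\end{equation}
By deleting positions, we may assume that only the free variables are
assigned. Atomic formulas are handled by Lemma~\ref{lem:sim}(a), the
connectives are immediate, and counting quantifiers are handled by
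Lemma~\ref{lem:sim}(b) with $s=1$. Suppose that $\phi$ applies a quantifier
$\mathcal Q^{d,\ell}_f$ to formulas $\phi_c$. Then $\phi$ has
$r\le k-2\ell$ free variables. By the induction hypothesis, the matrices
$M_c$ and $N_c$ that $\phi_c$ defines in $(\mfA,\bar a)$ and $(\mfB,\bar b)$
form a matched pair. By Theorem~\ref{thm:S}, the families $(M_c)$ and $(N_c)$
are simultaneously similar, so $f$ takes the same value on both. This
proves~\eqref{eq:ind}, and the empty assignment gives~(1).

(2) The logic $\LC^k$ is part of $\LA^k(Q)$, so the structures satisfy the
same $\LC^k$-sentences. By~\eqref{eq:ind}, related $2\ell$-tuples have the
same $\LC^k$-type. Thus the two matrices of each type form a matched pair,
with $r=0$, and Theorem~\ref{thm:S} applies.

(3) We claim that $k$-tuples $\bar a\sim\bar b$ have the same colour in every
round. Initially this is Lemma~\ref{lem:sim}(a). If it holds in one round,
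then for each $\iota$ all pairs $(M_c^{\bar a,\iota},M_c^{\bar b,\iota})$ are
matched, relative to the tuples obtained from $\bar a$ and $\bar b$ by
deleting the positions $\iota$. By Theorem~\ref{thm:S}, the claim holds in
the next round. Finally, Lemma~\ref{lem:sim}(b) with $r=0$ and $s=k$ gives a
colour-preserving bijection between the $k$-tuples of the two structures.
\end{proof}

\begin{rem}\label{rem:quotients}
The induction in~(1) also covers quantifiers that first pass to a definable
subset of $A^\ell$ and factor it by a definable congruence. Being a
congruence is a universal condition on three $\ell$-tuples, so by
Lemma~\ref{lem:sim}(b) it holds in both structures or in neither. If it
holds, let $W$ and $W'$ be the incidence matrices between tuples and classes
in $\mfA$ and $\mfB$. They have full column rank. Let $M_c$ and $N_c$ be the
matrices on the quotients. Then $(WW^\top,W'W'^\top)$ and all
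$(WM_cW^\top,W'N_cW'^\top)$ are matched pairs. Comparing images in
$SWW^\top=W'W'^\top S$ gives $SW=W'S_0$ with $S_0$ invertible, and hence
$S_0W^\top=W'^\top S$. The other pairs now give
$W'S_0M_cW^\top=W'N_cS_0W^\top$, and so $S_0M_c=N_cS_0$.
\end{rem}

The consequences stated in~\cite[Section~9]{DGP} follow at once.

\begin{cor}\label{cor:iso}
Let $Q\ne\Primes$. For every $k\ge2$ there are non-isomorphic structures
$\mfA\IM{k}{Q}\mfB$ with $O(k)$ elements.
\end{cor}
\begin{proof}
Fix a prime $p\notin Q$ and an expander with $3k/h<n=O(k)$ vertices. Apply
Theorem~\ref{thm:main} and Lemma~\ref{lem:iso} with $m=p$, $\sum\lambda=0$
and $\sum\sigma=1$. The structures have $3pn$ elements.
\end{proof}

\begin{cor}\label{cor:ptime}
Let $Q\ne\Primes$. Some polynomial-time class of structures is not definable
in $\LA^\omega(Q)$. Hence adding $Q$-linear-algebraic operators to
fixed-point logic does not yield a logic for PTIME.
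\end{cor}
\begin{proof}
Fix a prime $p\notin Q$, and consider the structures isomorphic to some
$\CFI{G}{p}{\lambda}$ with $\sum\lambda=0$. By Theorem~\ref{thm:main}(1),
applied to the pairs above, no sentence of $\LA^\omega(Q)$ defines this
class. To decide it, read off the fibres and the graph $G$, choose a zero in
every fibre so that $I$ pairs zeros with zeros, and assign coordinates along
$C$. Check that the result is a CFI-structure, and add up its load. By
Lemma~\ref{lem:iso}, the choices do not affect the sum. The last assertion
holds because fixed points unfold into infinitary formulas with a bounded
number of variables.
\end{proof}

As usual, the class can be replaced by a class of graphs, since the
structures of a fixed finite signature with at least two elements are
first-order bi-interpretable with a first-order definable class of
graphs~\cite[Section~5.5]{Hodges}. Also, the CFI-problem over ordered base
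graphs is definable in choiceless polynomial time~\cite{Pakusa}, so, as
noted in~\cite{DGP}, that logic is not contained in $\LA^\omega(Q)$ either.

For $Q=\Primes$, the structures in~\cite{DGL} and in the appendix have size
super-exponential in~$k$. Our argument leaves open whether the linear bound
of Corollary~\ref{cor:iso} holds in that case too.

\appendix
\section{The Set of All Primes}\label{sec:all}

Nothing above depends on this appendix. We show that
Lemma~\ref{lem:criterion} also leads to the theorem of Dawar, Gr\"adel and
Lichter~\cite{DGL} that no $\IM{k}{\Primes}$ is isomorphism. The idea of
taking a large prime-power modulus and a twist of prime order is
Lichter's~\cite{Lichter}. The following lemma replaces his combinatorial
construction of the transformation. It is an elementary instance of the
principle that gluing in characteristic $p$ becomes possible after applying
the Frobenius map often enough (compare~\cite{BS}).

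\begin{lem}\label{lem:frob}
Let $\mathcal R$ be a commutative ring of prime characteristic $p$ with
ideals $J_1,\dots,J_w$. Let $g_{ij}\in\mathcal R$ satisfy
$g_{ij}g_{jt}\equiv g_{it}$ modulo $J_i+J_j+J_t$ for all $i>j>t$. For every
power $q\ge p^{w^3}$ of $p$ there are $z_1,\dots,z_w\in\mathcal R$ with
$z_1=1$ and
\[
  z_i\equiv g_{ij}^{\,q}z_j \pmod{J_i+J_j}\qquad\text{for all } i>j.
\]
\end{lem}
\begin{proof}
Start with exponent $q=1$ and all $z_i=1$, and establish the congruences in
lexicographic order of $(i,j)$. Raising all $z_i$ to a power, and multiplying
$q$ by that power, preserves those already established.

Let $(i,j)$ be the next pair, and let $x=z_i-g_{ij}^qz_j$ be its error. For
each $t<j$, the congruences for $(i,t)$ and $(j,t)$ give $x\in J_i+J_j+J_t$.
Multiplying these $j-1\le p^w$ statements, we see that $x^{p^w}$ is congruent
modulo $J_i+J_j$ to some $y$ that lies in $J_t$ for all $t<j$. Raise all of
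$z_1,\dots,z_w$ to the power $p^w$ and multiply $q$ by $p^w$. In
characteristic $p$ the error becomes $x^{p^w}$. Subtracting $y$ from $z_i$
now establishes the congruence for $(i,j)$ and preserves the earlier ones.

There are fewer than $w^2$ steps, so we end with an exponent dividing
$p^{w^3}$. One more powering gives the prescribed exponent.
\end{proof}

\begin{thm}
Let $G$ and $k$ be as in Theorem~\ref{thm:main} and let $p$ be a prime. Put
$K=\lfloor3k/2\rfloor$, $q=p^{|E|^K}$ and $m=pq$, and let
$\tau\colon V\to\Z_m$ have sum $1$. Then $\mfA=\CFI{G}{m}{0}$ and
$\mfB=\CFI{G}{m}{q\tau}$ are not isomorphic, but they satisfy the same
$\LA^k(\Primes)$-sentences and $\mfA\IM{k}{\Primes}\mfB$.
\end{thm}
\begin{proof}
Non-isomorphism follows from Lemma~\ref{lem:iso}. The proof of
Theorem~\ref{thm:main} uses its hypothesis on $Q$ only to apply
Theorem~\ref{thm:S}. So it suffices to prove the conclusion of
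Theorem~\ref{thm:S} for the present structures and a field $\F$ of
characteristic $p$. We keep the notation of Section~\ref{sec:similarity} and
number the blocks $1,\dots,w$, where $w=|E|^\ell$. Note that $w^3\le|E|^K$.

Let $L'(Y)$ be the set of local isomorphisms for the loads $0$ and $\tau$, so
that $qL'(Y)\subseteq L(Y)$. Pick $\pi\in L'(X)$. By
Lemma~\ref{lem:local}(b), $\bar b=(q\pi+\gamma_0)\bar a$ for some
$\gamma_0\in\Gamma$. For any shift $\rho$, write $\rho^*=q\rho+\gamma_0$.
Using Lemma~\ref{lem:local}, choose
\begin{itemize}
\item $\pi_i\in L'(X_i)$ agreeing with $\pi$ on $X$,
\item $\pi_{ij}\in L'(X_i\cup X_j)$ agreeing with $\pi_i$ on $X_i$, and
\item $\gamma_{ij}\in\Gamma$ with $\pi_j=\pi_{ij}+\gamma_{ij}$ on $X_j$.
\end{itemize}
Then $\pi_{ij}^*\in L_{ij}$, and $\gamma_{ij}$ vanishes on $X$. We claim that
\begin{equation}\label{eq:cocycle}
  \gamma_{ij}+\gamma_{jt}-\gamma_{it}\in\Gamma_i+\Gamma_j+\Gamma_t .
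\end{equation}
Take $\rho\in L'(X_i\cup X_j\cup X_t)$. Choose $\beta_i\in\Gamma$ with
$\pi_i=\rho+\beta_i$ on $X_i$, and likewise $\beta_j$ and $\beta_t$. There is
also $\beta\in\Gamma$ with $\pi_{ij}=\rho+\beta$ on $X_i\cup X_j$. Then
$\beta-\beta_i\in\Gamma_i$ and $\beta+\gamma_{ij}-\beta_j\in\Gamma_j$, so
$\gamma_{ij}\equiv\beta_j-\beta_i$ modulo $\Gamma_i+\Gamma_j$. The same holds
for the pairs $(j,t)$ and $(i,t)$, and~\eqref{eq:cocycle} follows.

Let $\mathcal R\subseteq\mathcal C$ be the subalgebra spanned by the
$T_\gamma$ where $\gamma\in\Gamma$ vanishes on $X$. The ideal
$J_i=\{z\in\mathcal R:D_iz=0\}$ contains $T_\gamma-1$ for all
$\gamma\in\Gamma_i$. By~\eqref{eq:cocycle}, Lemma~\ref{lem:frob} applies to
$g_{ij}=T_{\gamma_{ij}}$. With the resulting $z_i$, put
\[
  S=\sum_iD_i\,z_i\,T_{\pi_i^*}.
\]
For $i>j$, the lemma implies that some $z\in\mathcal R$ is congruent to $z_i$
modulo $J_i$ and to $g_{ij}^qz_j$ modulo $J_j$. The matrix
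$Z=zT_{\pi_{ij}^*}$ lies in the span of $\{T_\rho:\rho\in L_{ij}\}$ and
satisfies $D_iZ=D_iS$ and $D_jZ=D_jS$. It also serves for the pair $(j,i)$,
and for $i=j$ we take $Z=z_iT_{\pi_i^*}$. By Lemma~\ref{lem:criterion},
$SM=NS$ for all matched pairs.

It remains to see that $S$ is invertible. All rows of a matrix
$z=\sum_\gamma\alpha_\gamma T_\gamma\in\mathcal R$ have the same sum
$\varepsilon(z)=\sum_\gamma\alpha_\gamma$. This linear map vanishes on every
$J_i$, so $z_i\equiv g_{i1}^q$ modulo $J_i+J_1$ gives $\varepsilon(z_i)=1$
for $i>1$, and $\varepsilon(z_1)=1$ as well. Since $m$ is a power of $p$ and
$T_\rho^m=1$ for all shifts, we have $z^m=\varepsilon(z)^m\cdot1$. Hence
$S^m=\sum_iD_i=1$.
\end{proof}

The algorithm in the proof of Corollary~\ref{cor:ptime} works for a variable
modulus, so that corollary holds for $Q=\Primes$ too, as first shown
in~\cite{DGL}.

\end{document}
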